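\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theoint}{Theorem}
\renewcommand{\thetheoint}{\Alph{theoint}}
\newtheorem{coroint}[theoint]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Kl}{\mathsf{Kl}}

\begin{document}
\title{A short proof of the limit theorems for Kloosterman paths of prime power moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11L05, 11T23, 60F17.}
\keywords{Kloosterman sums, random Fourier series, convergence in law.}

\begin{abstract}
In \cite{RR}, G.~Ricotta and E.~Royer found the limit of the polygonal paths traced by the partial sums of $S(a,b;p^n)/p^{n/2}$, for fixed $n\geq 2$ and $p\to\infty$. They obtained convergence of finite distributions when only $a$ varies, and convergence in law in $C^0([0,1],\C)$ when both $a$ and $b$ vary. This note gives a short proof of a statement containing both results: convergence in law holds when only $a$ varies, for every $n\geq 2$. The only arithmetic result quoted in the proof is Weil's bound for sums of Legendre symbols.
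\end{abstract}
\maketitle

\section{Introduction and statement of the results}

The curves drawn by partial exponential sums were studied by D.~H.~Lehmer \cite{Leh} and J.~H.~Loxton \cite{Lox}. E.~Kowalski and W.~Sawin \cite{KS} showed that, for Kloosterman sums of prime moduli, these curves are modelled by a random Fourier series. G.~Ricotta and E.~Royer \cite{RR} then treated the moduli $p^n$ with $n\geq 2$ fixed. Our aim is to obtain their two theorems by a much shorter argument, which also proves more.

Let $p$ be an odd prime and $q=p^n$. For $a$ and $b$ modulo $q$, put
\[
\Kl_q(a,b)=\frac{1}{\sqrt q}\sum_{\substack{1\leq x\leq q\\ p\nmid x}}e\left(\frac{ax+b\overline{x}}{q}\right),
\]
where $e(z)=\exp(2i\pi z)$ and $x\overline{x}\equiv 1\bmod q$. For $1\leq j\leq\varphi(q)$, let $z_j$ be the sum of the first $j$ terms of this normalized sum. The \emph{Kloosterman path} $t\mapsto\Kl_q(t;(a,b))$ is the function on $[0,1]$ which equals $z_j$ at $t=(j-1)/(\varphi(q)-1)$ and is affine between these points. It belongs to the space $C^0([0,1],\C)$ of continuous functions, which carries the supremum norm $\|\cdot\|$.

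Let $(U_h)_{h\in\Z}$ be independent random variables with common law
\[
\mu=\frac12\delta_0+\frac{\mathbf{1}_{(-2,2)}(x)\,\mathrm{d}x}{2\pi\sqrt{4-x^2}}.
\]
The limit of the paths is the series
\begin{equation}\label{eq_series}
\Kl(t)=tU_0+\sum_{h\neq 0}\frac{e(ht)-1}{2i\pi h}U_h,
\end{equation}
summed symmetrically. Corollary \ref{coro_limit} shows that it defines a $C^0([0,1],\C)$-valued random variable.

\begin{theoint}[Convergence in law with one parameter]\label{theo_A}
Fix $n\geq 2$. For each odd prime $p$, let $b_0$ be an arbitrary unit modulo $p^n$, and let $a$ be uniformly distributed on $(\Z/p^n\Z)^\times$. Then $\Kl_{p^n}(\ast;(a,b_0))$ converges in law to $\Kl$ in $C^0([0,1],\C)$ as $p\to\infty$.
\end{theoint}

The two parts of the next statement are Theorems A and B of \cite{RR}.

\begin{coroint}[The theorems of Ricotta and Royer]\label{coro_B}
Fix $n\geq 2$ and let $p\to\infty$.
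\begin{enumerate}
\item With $a$ and $b_0$ as above, the finite distributions of $\Kl_{p^n}(\ast;(a,b_0))$ converge to those of $\Kl$.
\item If $(a,b)$ is uniformly distributed on $(\Z/p^n\Z)^\times\times(\Z/p^n\Z)^\times$, then $\Kl_{p^n}(\ast;(a,b))$ converges in law to $\Kl$ in $C^0([0,1],\C)$.
\end{enumerate}
\end{coroint}

\begin{remark}
Theorem \ref{theo_A} was predicted in \cite{RR}. G.~Ricotta, E.~Royer and I.~Shparlinski \cite{RRS} proved it for $n\geq 31$ and $b_0$ a fixed non-zero integer, by combining \cite[Theorem A]{RR} with Korolev's bound for short Kloosterman sums. We know of no earlier proof for $2\leq n\leq 30$. For the case $n=1$, see Remark \ref{rem_prime}.
\end{remark}

The coefficients of the Fourier expansion of the path are essentially the shifted sums $\Kl_q(a-h,b_0)$. Everything will follow from one estimate for their joint moments, Proposition \ref{propo_moments}. Two observations keep the proof short.
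\begin{itemize}
\item A non-zero Kloosterman sum has the form $\zeta+\zeta^{-1}$ with $|\zeta|=1$, and the translation $a\mapsto a+up^{n-1}$ multiplies $\zeta$ by an additive character of $u$. The moments are therefore computed by one average over $u$ modulo $p$. This replaces the explicit evaluation of the sums, the $p$-adic expansion of square roots and the Weyl differencing of \cite[Section 4]{RR}.
\item The moments of order four already control the high frequencies of the path in the supremum norm. So the moments of the path itself need not be computed, and the separate proof of tightness in \cite[Section 5]{RR} is not needed. The papers \cite{KS,RR,RRS,MZ} use Kolmogorov's criterion, which asks for a bound on every increment, and hence on incomplete sums of length near $\sqrt q$. No such sum is estimated here.
\end{itemize}

\begin{remark}
Several ingredients are borrowed. The passage from paths to shifted complete sums is that of \cite{KS}. The product over signs in Lemma \ref{lemma_relations} and the use of Weil's bound come from \cite[Propositions 4.7 and 4.8]{RR}. Averaging over translations is the first step of the $p$-adic stationary phase method \cite[Chapter 12]{IK}, which is applied to these moments, and carried much further for large $n$, in \cite{MZ,MRS}. The inequality \eqref{eq_wiener} is essentially the one in Wiener's construction of Brownian motion as a Fourier series, see \cite[Section 1.5]{IM}. Moments of the supremum of a Fourier tail are also used in \cite{BGGK,ABL} to study maxima of partial sums; in \cite{ABL} and its sequel \cite{Leb}, a hypothesis on short sums is still made.
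\end{remark}

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec_path} expands the path as a Fourier series. Section \ref{sec_tails} bounds the tails of such series and constructs $\Kl$. Section \ref{sec_moments} proves the moment estimate. These results are combined in Section \ref{sec_final}. The two classical theorems on which the proof relies are stated in Appendix \ref{sec_tools}.

\medskip
\noindent\textbf{Notations.} We write $e_k(x)=e(x/k)$, and $\chi$ is the Legendre symbol modulo $p$. The residue $b_0$ is always a unit modulo $q$. For functions of $a$, the symbols $\E$ and $\mathbb{P}$ refer to the uniform measure on $(\Z/q\Z)^\times$. Implied constants depend only on the parameters shown as subscripts. In particular, they never depend on $n$ or $b_0$.

\section{Fourier description of the Kloosterman path}\label{sec_path}

For $h\in\Z$, define
\[
\beta_h(t)=\int_0^te(hs)\,\mathrm{d}s,\qquad \sigma_h=\int_{-1/2}^{1/2}e_q(-hy)\,\mathrm{d}y,\qquad X_h=\sigma_h\Kl_q(a-h,b_0).
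\]
Thus $\beta_0(t)=t$ and $\sigma_0=1$, while for $h\neq 0$
\[
\beta_h(t)=\frac{e(ht)-1}{2i\pi h},\qquad \sigma_h=\frac{\sin(\pi h/q)}{\pi h/q}.
\]
The number $\sigma_h$ lies in $[-1,1]$, and it tends to $1$ when $h$ is fixed and $q\to\infty$.

\begin{lemma}[Completion]\label{lemma_completion}
For every unit $a$ modulo $q$,
\[
\Big\|\Kl_q(\ast;(a,b_0))-\sum_{|h|<q^2}X_h\beta_h\Big\|\ll q^{-1/2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma_completion}]
Let $f(x)=e_q(ax+b_0\overline{x})$ if $p\nmid x$, and $f(x)=0$ otherwise. The step function $g(s)=\sqrt q\,f(\lfloor qs+1/2\rfloor)$ has period $1$, and
\[
\int_0^tg(s)\,\mathrm{d}s=\frac{1}{\sqrt q}\sum_{1\leq x\leq qt}f(x)+O(q^{-1/2})=\Kl_q(t;(a,b_0))+O(q^{-1/2}).
\]
The second equality holds because the sum has $\lfloor qt\rfloor-\lfloor qt/p\rfloor=\varphi(q)t+O(1)$ non-zero terms, while the path at time $t$ lies on a segment $[z_j,z_{j+1}]$ with $j=\varphi(q)t+O(1)$.

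The Fourier coefficients of $g$ are
\[
\int_0^1g(s)e(-hs)\,\mathrm{d}s=\frac{1}{\sqrt q}\sum_{x\bmod q}f(x)\int_{-1/2}^{1/2}e_q(-h(x+y))\,\mathrm{d}y=X_h.
\]
The Fourier series of $g$ converges in $L^2$, so it may be integrated term by term. This gives $\int_0^tg=\sum_{h\in\Z}X_h\beta_h(t)$. Finally, the trivial bound $|\Kl_q(a-h,b_0)|\leq\sqrt q$ yields $\|X_h\beta_h\|\leq q^{3/2}/h^2$, so the terms with $|h|\geq q^2$ contribute $O(q^{-1/2})$.
\end{proof}

\section{On the tails of random Fourier series}\label{sec_tails}

The following bound will be applied both to $(U_h)$ and to $(X_h)$.

\begin{proposition}[Uniform bound for the tails]\label{propo_tail}
Let $p$ be a prime, let $C\geq 0$, and let $(Y_h)_{h\in\Z}$ be random variables with values in $[-2,2]$. Assume that
\[
|\E(Y_{h_1}Y_{h_2}Y_{h_3}Y_{h_4})|\leq Cp^{-1/2}
\]
whenever $h_1,\dots,h_4$ are pairwise incongruent modulo $p$. Then, for all integers $1\leq H<L$,
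\[
\E\Big\|\sum_{H\leq|h|<L}Y_h\beta_h\Big\|\ll_C H^{-1/4}+p^{-1/8}\log L.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{propo_tail}]
Split the range of summation into the $O(\log L)$ blocks
\[
B=\pm\{h\in\Z:\ N\leq h<\min(2N,L)\},\qquad N=2^jH<L,\quad j\geq 0.
\]
For one such block, put $T(t)=\sum_{h\in B}Y_he(ht)/h$. The block contributes $(T(t)-T(0))/(2i\pi)$ to the sum, and this function has norm at most $\|T\|$. Now
\[
T(t)^2=\sum_sc_se(st),\qquad c_s=\sum_{\substack{h_1,h_2\in B\\ h_1+h_2=s}}\frac{Y_{h_1}Y_{h_2}}{h_1h_2}\in\mathbb{R},
\]
and $s$ takes fewer than $2N$ values. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq_wiener}
\E\big(\|T\|^4\big)\leq 2N\sum_s\E(c_s^2)\leq\frac{2}{N^3}\sum_{\substack{h_1,\dots,h_4\in B\\ h_1+h_2=h_3+h_4}}|\E(Y_{h_1}Y_{h_2}Y_{h_3}Y_{h_4})|.
\end{equation}
In the last sum, any three entries determine the fourth. So there are at most $N^3$ quadruples, and at most $6N^2(1+N/p)$ of them have two entries congruent modulo $p$. Each of these contributes at most $16$, and each of the others at most $Cp^{-1/2}$. Hence $\E(\|T\|^4)\ll_CN^{-1}+p^{-1/2}$, and H\"older's inequality gives
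\[
\E\|T\|\ll_CN^{-1/4}+p^{-1/8}.
\]
Summing over the blocks proves the result.
\end{proof}

\begin{corollary}[The limiting series]\label{coro_limit}
The partial sums $G_H=\sum_{|h|<H}U_h\beta_h$ of \eqref{eq_series} converge in mean to a $C^0([0,1],\C)$-valued random variable $\Kl$, and
\begin{equation}\label{eq_tail_U}
\E\|\Kl-G_H\|\ll H^{-1/4}.
\end{equation}
\end{corollary}

\begin{proof}[Proof of Corollary \ref{coro_limit}]
The $U_h$ are independent and centered, so Proposition \ref{propo_tail} applies to them with $C=0$ and any $p$. Letting $p\to\infty$ gives $\E\|G_L-G_H\|\ll H^{-1/4}$ for all $L>H$. The space of integrable $C^0([0,1],\C)$-valued random variables is complete, and the result follows.
\end{proof}

\begin{remark}
This is the same random variable as in \cite{RR}, where $\Kl(t)$ is defined as the almost sure limit of $G_H(t)$. Indeed, by \eqref{eq_tail_U}, the subsequence $(G_{2^j})$ almost surely converges uniformly to our $\Kl$.
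\end{remark}

\section{Asymptotics of the moments of shifted Kloosterman sums}\label{sec_moments}

In this section $n\geq 2$. The next proposition is the arithmetic part of the argument. It is proved after two lemmas.

\begin{proposition}[Joint moments]\label{propo_moments}
One has $\Kl_q(c,b_0)\in[-2,2]$ for every $c$ modulo $q$. Moreover, let $h_1,\dots,h_k$ be integers which are pairwise incongruent modulo $p$, and let $m_1,\dots,m_k$ be positive integers with sum $m$. Then
\[
\E\Big(\prod_{j=1}^k\Kl_q(a-h_j,b_0)^{m_j}\Big)=\prod_{j=1}^k\int x^{m_j}\,\mathrm{d}\mu(x)+O_m(p^{-1/2}).
\]
\end{proposition}

The first lemma could be read off from Sali\'e's classical formula, but a direct proof is quick.

\begin{lemma}[Translations act by rotations]\label{lemma_rotation}
Let $c\in\Z/q\Z$. If $\chi(b_0c)\neq 1$, then $\Kl_q(c,b_0)=0$. Otherwise, let $r$ be a solution of $cr^2\equiv b_0\bmod p$. Then there is a complex number $\zeta$ of modulus $1$ such that
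\[
\Kl_q(c+up^{n-1},b_0)=\zeta e_p(ur)+\zeta^{-1}e_p(-ur)\qquad\text{for all }u\in\Z.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma_rotation}]
Write $\Kl_q(c,b_0)=\sum_{r\in\F_p^\times}K_r(c)$, where
\[
K_r(c)=\frac{1}{\sqrt q}\sum_{\substack{x\bmod q\\ x\equiv r\bmod p}}e_q(cx+b_0\overline{x}).
\]
Clearly $K_{-r}(c)=\overline{K_r(c)}$ and $K_r(c+up^{n-1})=e_p(ur)K_r(c)$. It therefore suffices to show that $|K_r(c)|$ equals $1$ if $cr^2\equiv b_0\bmod p$, and $0$ otherwise. One has
\[
|K_r(c)|^2=\frac1q\sum_{\substack{x,y\bmod q\\ x\equiv y\equiv r\bmod p}}e_q(vw),\qquad v=x-y,\quad w=c-b_0\overline{xy}.
\]
The pair $(v,w)$ determines $xy$, hence $(x+y)^2=v^2+4xy$. It then determines $x+y$, because two values of $x+y$ have a sum congruent to $4r$ modulo $p$, which is a unit. So the map $(x,y)\mapsto(v,w)$ is injective. By counting, its image consists of all pairs modulo $q$ with $v\equiv 0$ and $w\equiv c-b_0\overline{r}^2$ modulo $p$. Summing over $v$ first, we get
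\[
|K_r(c)|^2=\frac1p\,\big|\{w\bmod q:\ p^{n-1}\mid w,\ \ w\equiv c-b_0\overline{r}^2\bmod p\}\big|.
\]
Since $n\geq 2$, this is $1$ if $c\equiv b_0\overline{r}^2\bmod p$, and $0$ otherwise.
\end{proof}

\begin{lemma}[Linear relations are rare]\label{lemma_relations}
Let $h_1,\dots,h_k\in\F_p$ be distinct, and let $\ell_1,\dots,\ell_k\in\F_p$ be not all zero. There are at most $k2^{k-1}$ elements $a\in\F_p$ for which the system
\[
(a-h_j)r_j^2=b_0\quad(1\leq j\leq k),\qquad \ell_1r_1+\dots+\ell_kr_k=0
\]
has a solution $(r_1,\dots,r_k)\in\F_p^k$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma_relations}]
Say $\ell_1\neq 0$, and put $D=2^{k-1}$. The product below is even in each variable, so
\[
\prod_{\epsilon\in\{\pm1\}^k}(\epsilon_1\ell_1Z_1+\dots+\epsilon_k\ell_kZ_k)=P(Z_1^2,\dots,Z_k^2)
\]
for a homogeneous polynomial $P$ of degree $D$ over $\F_p$. Every $a$ as in the statement is a zero of the rational function
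\[
R(Z)=P\left(\frac{b_0}{Z-h_1},\dots,\frac{b_0}{Z-h_k}\right).
\]
The coefficient of $Z_1^{2D}$ in the product is $\pm\ell_1^{2D}\neq 0$, and the $h_j$ are distinct. Hence $R$ has a pole of order exactly $D$ at $h_1$, and in particular $R\neq 0$. So $R(Z)\prod_j(Z-h_j)^D$ is a non-zero polynomial. Its degree is at most $kD$, which bounds the number of zeros.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propo_moments}]
The first assertion follows from Lemma \ref{lemma_rotation}. For the second, we may assume that $p>m$. Let $\Pi(a)=\prod_j\Kl_q(a-h_j,b_0)^{m_j}$ and
\[
\Pi^*(a)=\frac1p\sum_{u\bmod p}\Pi(a+up^{n-1}).
\]
Then $|\Pi^*|\leq 2^m$. Translation by $p^{n-1}$ permutes the units modulo $q$, so $\E(\Pi)=\E(\Pi^*)$.

Let $A$ be the set of units $a$ such that $\chi(b_0(a-h_j))=1$ for all $j$. By Lemma \ref{lemma_rotation}, $\Pi^*$ vanishes outside $A$. For $a\in A$, the same lemma gives
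\[
\Pi(a+up^{n-1})=\prod_{j=1}^k\big(\zeta_je_p(ur_j)+\zeta_j^{-1}e_p(-ur_j)\big)^{m_j},\qquad (a-h_j)r_j^2\equiv b_0\bmod p,
\]
with $\zeta_j$ and $r_j$ independent of $u$. Expand this product as a linear combination of the terms
\[
\zeta_1^{\ell_1}\cdots\zeta_k^{\ell_k}\,e_p\big(u(\ell_1r_1+\dots+\ell_kr_k)\big),\qquad |\ell_j|\leq m_j<p.
\]
By Lemma \ref{lemma_relations}, if $a$ avoids $O_m(1)$ classes modulo $p$, then every term with $(\ell_1,\dots,\ell_k)\neq 0$ has average zero over $u$. For such $a\in A$, it follows that $\Pi^*(a)=\prod_j\gamma(m_j)$, where $\gamma(\nu)$ is the constant term of $(Z+Z^{-1})^\nu$. For $\nu\geq 1$,
\[
\gamma(\nu)=\frac1\pi\int_0^\pi(2\cos\theta)^\nu\,\mathrm{d}\theta=2\int x^\nu\,\mathrm{d}\mu(x).
\]
Consequently,
\[
\E(\Pi)=2^k\,\mathbb{P}(A)\prod_{j=1}^k\int x^{m_j}\,\mathrm{d}\mu(x)+O_m(p^{-1}).
\]
Finally, expanding the product below and applying Weil's bound (Theorem \ref{theo_weil}) to each non-constant term, we find
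\[
2^k\,\mathbb{P}(A)=\frac1p\sum_{a\in\F_p}\prod_{j=1}^k\big(1+\chi(b_0)\chi(a-h_j)\big)+O_k(p^{-1})=1+O_k(p^{-1/2}).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{theo_A} and Corollary \ref{coro_B}}\label{sec_final}

\begin{proof}[Proof of Theorem \ref{theo_A}]
Fix an integer $H\geq 1$ and let $p>2H$. Write $F=\Kl_q(\ast;(a,b_0))$ and $F_H=\sum_{|h|<H}X_h\beta_h$.

The measure $\mu$ is centered and $|\sigma_h|\leq 1$. So Proposition \ref{propo_moments}, with $k=4$ and all $m_j=1$, shows that $(X_h)$ satisfies the hypotheses of Proposition \ref{propo_tail} with an absolute constant $C$. Taking $L=q^2$ and using Lemma \ref{lemma_completion}, we obtain
\begin{equation}\label{eq_tail_X}
\E\|F-F_H\|\ll H^{-1/4}+p^{-1/8}\log q.
\end{equation}

The integers $h$ with $|h|<H$ are pairwise incongruent modulo $p$, and $\sigma_h\to 1$ for each of them. By Proposition \ref{propo_moments}, every joint moment of $(X_h)_{|h|<H}$ tends to the corresponding moment of $(U_h)_{|h|<H}$. These vectors lie in the cube $[-2,2]^{2H-1}$, where polynomials approximate continuous functions uniformly, so the first vector converges in law to the second. The map $(x_h)\mapsto\sum_{|h|<H}x_h\beta_h$ is continuous. Hence $F_H$ converges in law to $G_H$ as $p\to\infty$.

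Now let $\Phi$ be a bounded $1$-Lipschitz real function on $C^0([0,1],\C)$. One has
\[
|\E\Phi(F)-\E\Phi(\Kl)|\leq\E\|F-F_H\|+|\E\Phi(F_H)-\E\Phi(G_H)|+\E\|G_H-\Kl\|.
\]
As $p\to\infty$, the middle term tends to $0$, and so does $p^{-1/8}\log q$. By \eqref{eq_tail_X} and \eqref{eq_tail_U},
\[
\limsup_{p\to\infty}|\E\Phi(F)-\E\Phi(\Kl)|\ll H^{-1/4}.
\]
Since $H$ is arbitrary, $\E\Phi(F)\to\E\Phi(\Kl)$. By Theorem \ref{theo_lipschitz}, $F$ converges in law to $\Kl$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro_B}]
The first part follows from Theorem \ref{theo_A}, because evaluation at finitely many points is continuous on $C^0([0,1],\C)$.

For the second part, let $\Phi$ be a bounded continuous function on $C^0([0,1],\C)$. For each unit $b$ modulo $q$, put
\[
\Delta_p(b)=\big|\E\Phi\big(\Kl_q(\ast;(a,b))\big)-\E\Phi(\Kl)\big|,
\]
where the first expectation is over $a$ alone. Apply Theorem \ref{theo_A} with $b_0$ chosen, for each $p$, to maximize $\Delta_p$. This gives $\max_b\Delta_p(b)\to 0$, and it remains to average over $b$.
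\end{proof}

\begin{remark}
No implied constant depends on $n$. The proof therefore allows $n\geq 2$ to vary with $p$, provided that $n\log p=o(p^{1/8})$.
\end{remark}

\begin{remark}\label{rem_prime}
The hypothesis $n\geq 2$ enters only through Proposition \ref{propo_moments}. Outside Section \ref{sec_moments}, all we use about $\mu$ is that it is centered and supported on $[-2,2]$. For $n=1$, Proposition \ref{propo_moments} is known to hold with $\mu$ replaced by the Sato--Tate measure $\frac{1}{2\pi}\sqrt{4-x^2}\,\mathrm{d}x$. Its first assertion is then Weil's bound for Kloosterman sums. Its second is the deep estimate for sums of products in \cite[Section 2]{KS}. That estimate is uniform in the shifts, so it covers every $b_0$ through the identity $\Kl_p(a-h,b_0)=\Kl_p(b_0a-b_0h,1)$. Hence Theorem \ref{theo_A} also holds for $n=1$, with Sato--Tate coefficients in \eqref{eq_series}. This case was left open in \cite{KS}.
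\end{remark}

\appendix
\section{Classical tools}\label{sec_tools}

\begin{theorem}[Weil's bound]\label{theo_weil}
Let $p$ be an odd prime, and let $Q\in\F_p[Z]$ be monic and squarefree of degree $d\geq 1$. Then
\[
\Big|\sum_{a\in\F_p}\chi(Q(a))\Big|\leq(d-1)\sqrt p.
\]
\end{theorem}

This is a special case of \cite[Theorem 5.41]{LN}.

\begin{theorem}[Lipschitz test functions suffice]\label{theo_lipschitz}
Let $V$ and $V_1,V_2,\dots$ be random variables with values in a separable metric space. If $\E\Phi(V_j)\to\E\Phi(V)$ for every bounded $1$-Lipschitz real function $\Phi$, then the same holds for every bounded continuous function $\Phi$. In other words, $V_j$ converges in law to $V$.
\end{theorem}

See \cite[Theorem 11.3.3]{Dud}.

\end{document}
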